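\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\im}{\operatorname{Im}}

\title{An elementary proof of the two-variable dynamical Kronecker's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R06; Secondary 31A15, 37F10, 37P30}
\keywords{Dynamical Mahler measure, Kronecker's lemma, equilibrium measure, B\"ottcher coordinate, commuting polynomials}

\begin{document}

\begin{abstract}
Carter, Lal\'in, Manes, Miller, and Mocz classified the two-variable integer polynomials of dynamical Mahler measure zero, assuming the dynamical Lehmer conjecture and using the dynamical Manin--Mumford theorem for split maps. We give a short proof of their classification that needs neither. It rests on an energy inequality, the maximum principle, and a count of critical points.
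\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct and unconditional proof of the main theorem of \cite{CLMMM}, a dynamical analogue of Kronecker's lemma in two variables. We first recall the classical statement and the objects needed for the dynamical one.

\subsection{Mahler measure}
The {\bf Mahler measure} $\m(P)$ of a nonzero polynomial $P$ is the average of $\log|P|$ over the unit torus. Kronecker's lemma says that if all roots of a monic polynomial in $\Z[x]$ lie in the closed unit disc, then its nonzero roots are roots of unity. This determines the $P\in\Z[x]$ with $\m(P)=0$. In several variables, Boyd \cite{Boyd} and Smyth \cite{Smyth} showed that an integer polynomial of measure zero is, up to sign and a monomial factor, a product of cyclotomic polynomials in Laurent monomials.

\subsection{Arithmetic dynamics}
Let $f\in\C[z]$ have degree $d\geq 2$, and write $f^n$ for its $n$-th iterate. The {\bf filled Julia set} $\K_f$ consists of the points with bounded orbit. Its boundary is the {\bf Julia set} $\J_f$, and $\mu_f$ denotes its equilibrium measure. We call $f$ {\bf exceptional} if it is conjugate by a linear polynomial to $z^d$ or to $\pm T_d$, where $T_d(z+z^{-1})=z^d+z^{-d}$.

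\subsection{Dynamical Mahler measure and the main result}
For monic $f\in\Z[z]$, the {\bf dynamical Mahler measure} of a nonzero $P\in\C[x,y]$ is defined in \cite{CLMMM} as
\[
\m_f(P)=\int_{\J_f}\int_{\J_f}\log|P(x,y)|\,d\mu_f(x)\,d\mu_f(y).
\]
The choice $f=z^d$ gives $\m(P)$. We prove the following result, which is \cite[Theorem 1.5]{CLMMM} with its conjectural hypothesis removed.

\begin{thm}\label{thm:main}
Let $f\in\Z[z]$ be monic, of degree $d\geq2$, and not exceptional. Consider the polynomials
\begin{equation}\label{eq:special}
\tilde f^n(x)-L(\tilde f^m(y)),\qquad n,m\geq 0,
\end{equation}
where $L\in\C[z]$ is linear and commutes with an iterate of $f$, and $\tilde f\in\C[z]$ has minimal degree among the nonlinear polynomials commuting with an iterate of $f$.
\begin{enumerate}
\item If $P$ is irreducible in $\Z[x,y]$, involves both variables, and has $\m_f(P)=0$, then $P$ divides a product of polynomials of the form \eqref{eq:special}.
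\item If a product of polynomials of the form \eqref{eq:special} lies in $\Z[x,y]$, and $P$ divides it in $\Z[x,y]$, then $\m_f(P)=0$.
\end{enumerate}
In both parts $L$, $\tilde f$, $n$, and $m$ may vary from factor to factor.
\end{thm}

The proof in \cite{CLMMM} produces infinitely many preperiodic points on the curve $P=0$. It does so by combining a weak Boyd--Lawton formula, a bound on orders of vanishing, and the dynamical Lehmer conjecture (see \cite{HS} for recent partial results on the latter). Carter, Lal\'in, Manes, and Miller \cite{CLMM} later replaced the conjecture by the hypothesis that all preperiodic points of $f$ lie in $\J_f$. To pass from preperiodic points to \eqref{eq:special}, one invokes a theorem of Ghioca, Nguyen, and Ye \cite{GNY}. That theorem depends on the equidistribution of small points, on Levin's work on symmetries of Julia sets \cite{Levin}, and on the classification of invariant curves by Medvedev and Scanlon \cite{MS}, which was reproved by Pakovich \cite{Pakovich-poly}. A way around the conjecture is already suggested in \cite{CLMMM}: interpret $\m_f(P)$ as a canonical height by means of \cite{Zhang,CLT}, and then use the arguments of \cite{GNY}. This adds arithmetic intersection theory to the same ingredients.

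Our proof uses none of these results, and involves neither heights nor preperiodic points. Beyond basic algebra and complex analysis, it needs only the classical Kronecker's lemma and the textbook facts listed in Section \ref{sec:background}. There are three main steps.
\begin{itemize}
\item An energy inequality shows that $\pm P$ is monic in $y$.
\item The maximum principle then gives a branch of $P=0$ at infinity on which $\varphi(y)=\zeta\varphi(x)^r$. Here $\varphi$ is the B\"ottcher coordinate, $\zeta$ is a root of unity, and $r>0$ is rational.
\item A count of branch points shows that on this branch some iterate $f^s(y)$ is a polynomial in $x$.
\end{itemize}

Several of the ideas have precedents. Playing an integer resultant against capacity goes back to Fekete \cite{Fekete}, and our energy inequality stands in for the equality case of the arithmetic Hodge index theorem. The use of an edge of the Newton polygon is familiar from the classical case \cite{Smyth}. Baker and DeMarco \cite{BD} turn an identity between Green's functions into a monomial relation between B\"ottcher coordinates, and then appeal to \cite{MS}. Algebraic relations involving B\"ottcher coordinates are studied in \cite{BB,Nguyen,Schmidt,Saleh}. The conclusion of our third step could also be deduced from \cite{MS}. The direct proof given here is closest to the work of Inou \cite{Inou} and Pakovich \cite{Pakovich-rat,Pakovich-poly} on semiconjugacies, but it avoids orbifolds and Ritt's decomposition theorems.

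Section \ref{sec:background} collects the background, and Sections \ref{sec:monic}, \ref{sec:branch}, and \ref{sec:relations} carry out the three steps. In Section \ref{sec:commuting} we use the third step again to recover the known description of the polynomials commuting with an iterate of $f$. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Background on complex dynamics}\label{sec:background}

In this section we state the standard results that we use, and we prove one counting lemma. For a compactly supported probability measure $\nu$ on $\C$, the potential and the energy are
\[
p_\nu(z)=\int\log|z-w|\,d\nu(w),\qquad I(\nu)=\int p_\nu\,d\nu.
\]
Let $f$ be monic of degree $d\geq2$, and put $g=p_{\mu_f}$ and $\Omega=\PP^1(\C)\setminus\K_f$. The following facts are in \cite[Chapter 3 and \S6.5]{Ransford} and \cite[\S9]{Milnor}.
\begin{enumerate}
\item[(F1)] The set $\Omega$ is connected, with boundary $\J_f$. The function $g$ is continuous and subharmonic on $\C$. It vanishes on $\K_f$, and it is positive and harmonic on $\C\setminus\K_f$.
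\item[(F2)] The measure $\mu_f$ has support $\J_f$ and no atoms. Every probability measure $\nu$ on $\K_f$ has $I(\nu)\leq0$, with equality only for $\nu=\mu_f$.
\item[(F3)] There is a conformal map $\varphi(z)=z+O(1)$, defined near $\infty$, such that $\varphi\circ f=\varphi^d$ and $\log|\varphi|=g$.
\end{enumerate}
We also use the following fact, in which $f$ need not be monic \cite[Theorems 1.3.1 and 1.4.1]{Beardon}.
\begin{enumerate}
\item[(F4)] The polynomial $f$ is exceptional if and only if $\J_f$ is a circle or a segment.
\end{enumerate}

For any $f$, a {\bf B\"ottcher coordinate} is a conformal map $\varphi$ near $\infty$ that fixes $\infty$ and satisfies $\varphi\circ f=\varphi^d$. Unless we say otherwise, we use the one in (F3). To avoid fractional powers, we set
\[
\e(w)=\exp(-2\pi i w),\qquad \Psi(w)=\varphi^{-1}(\e(w)).
\]
All functions of $w$ are considered on half-planes $\im w>T$, with $T$ as large as needed. All limits in $w$ are taken as $\im w\to\infty$, uniformly in the real part. The periods of $\Psi$ are exactly the integers, and
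\begin{equation}\label{eq:Psi}
f(\Psi(w))=\Psi(dw).
\end{equation}

The next lemma is well known; compare \cite{MaS} and \cite[\S4.1]{Pakovich-poly}.

\begin{lem}\label{lem:count}
Let $f\in\C[z]$ be of degree $d\geq2$ and not exceptional.
\begin{enumerate}
\item Every $c\in\C$ has a preimage under $f$ other than $c$.
\item If a finite set $S\subset\C$ contains every non-critical point of $f^{-1}(S)$, then $|S|\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, then $f(z)-c$ is a constant multiple of $(z-c)^d$, so $f$ is conjugate to $z^d$.

For (2), let $e_z$ be the local degree of $f$ at $z$. We have $\sum_{z\in\C}(e_z-1)=d-1$, and $e_z\leq2(e_z-1)$ at critical points. Hence
\[
d|S|=\sum_{z\in f^{-1}(S)}e_z\leq|S|+2(d-1),
\]
so $|S|\leq2$. Suppose that $|S|=2$, and conjugate so that $S=\{\pm2\}$. Equality holds above, so the roots of $f(z)^2-4$ are $\pm2$, which are simple, and the $d-1$ roots of $f'$, which are double. Therefore
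\[
d^2\big(f(z)^2-4\big)=(z^2-4)f'(z)^2.
\]
The even function $F(t)=f(2\cos t)$ then satisfies $(F')^2=d^2(4-F^2)$, and so $F''=-d^2F$. As $F(0)=\pm2$, we get $F(t)=\pm2\cos(dt)$. Thus $f=\pm T_d$, a contradiction.
\end{proof}

\section{Jensen's formula and the leading coefficient}\label{sec:monic}

The goal of this section is to show that a polynomial as in Theorem \ref{thm:main}(1) is monic in $y$, up to sign. Here and in Section \ref{sec:branch}, $f$ is as in that theorem.

We begin with the dynamical Jensen formula, as in \cite[\S3]{CLMMM}. Let $P\in\C[x,y]$ be nonzero, of degree $k$ in $y$, with leading coefficient $a(x)=a_0\prod_\alpha(x-\alpha)$. Roots are always listed with multiplicity. When $a(x)\neq0$, let $y_1(x),\dots,y_k(x)$ be the roots of $P(x,\cdot)$. The definition of $g$ gives
\begin{equation}\label{eq:U}
U(x):=\int\log|P(x,y)|\,d\mu_f(y)=\log|a(x)|+\sum_j g(y_j(x)),
\end{equation}
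and integrating in $x$ gives
\begin{equation}\label{eq:jensen}
\m_f(P)=\log|a_0|+\sum_\alpha g(\alpha)+\int\sum_jg(y_j(x))\,d\mu_f(x).
\end{equation}
The order of integration does not matter, since $\log|P|$ is bounded above on compact sets.

\begin{lem}\label{lem:jensen}
Every nonzero $P\in\Z[x,y]$ has $\m_f(P)\geq0$. If $\m_f(P)=0$, then $a_0=\pm1$, the roots of $a$ lie in $\K_f$, and $y_j(x)\in\K_f$ for all $j$ and all $x\in\J_f$ with $a(x)\neq0$.
\end{lem}

\begin{proof}
All terms in \eqref{eq:jensen} are nonnegative, so they all vanish if $\m_f(P)=0$. The last integrand is continuous where $a(x)\neq0$, so it then vanishes at every such point of the support $\J_f$. Now apply (F1).
\end{proof}

\begin{prop}\label{prop:monic}
If $P$ is as in Theorem \ref{thm:main}(1), then $a(x)=\pm1$.
\end{prop}

\begin{proof}
As a polynomial in $x$, let $P$ have degree $l\geq1$, leading coefficient $b(y)$, and roots $x_1(y),\dots,x_l(y)$. We carry $\mu_f$ across the curve $P=0$ by setting
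\[
\nu=\frac1l\int\sum_i\delta_{x_i(y)}\,d\mu_f(y).
\]
Lemma \ref{lem:jensen}, with the variables exchanged, shows that $\nu$ is a probability measure on $\K_f$ and that $\m_f(b)=0$. Hence, for all $x\in\C$,
\begin{equation}\label{eq:pnu}
l\,p_\nu(x)=\int\big(\log|P(x,y)|-\log|b(y)|\big)\,d\mu_f(y)=U(x)\geq\log|a(x)|,
\end{equation}
where the inequality comes from \eqref{eq:U}. We integrate against $\nu$ and use $a=\pm\prod_\alpha(x-\alpha)$ to obtain
\[
l\,I(\nu)\geq\int\log|a|\,d\nu=\sum_\alpha p_\nu(\alpha)=\frac1l\sum_\alpha U(\alpha)=\frac1l\,\m_f\Big(\prod_\alpha P(\alpha,y)\Big).
\]
The last product lies in $\Z[y]$, because $\pm a\in\Z[x]$ is monic. It is nonzero, since otherwise the minimal polynomial of some $\alpha$ would divide $P$, which is irreducible and involves $y$. So $I(\nu)\geq0$ by Lemma \ref{lem:jensen}, and (F2) forces $\nu=\mu_f$. Now \eqref{eq:pnu} shows that $|a|\leq1$ on $\K_f$.

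The function $\log|a|-(\deg a)g$ is harmonic on $\Omega$, with value $0$ at $\infty$, and its boundary values are at most $0$. By the maximum principle it vanishes on $\Omega$. By (F3) we then have $|a(f(x))|=|a(x)|^d$ near $\infty$, so $a(f(x))$ is a constant multiple of $a(x)^d$. The set $S$ of roots of $a$ thus satisfies $f^{-1}(S)=S$. The two parts of Lemma \ref{lem:count} show that $S$ is empty.
\end{proof}

\section{A branch at infinity}\label{sec:branch}

In this section we parametrize a branch of $P=0$ along which $y$ grows fastest.

\begin{prop}\label{prop:branch}
If $P$ is as in Theorem \ref{thm:main}(1), then there are $r,\theta\in\Q$ with $r>0$ such that
\[
P\big(\Psi(w),\Psi(rw+\theta)\big)=0.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:monic}, we may assume that $P=y^k+a_1(x)y^{k-1}+\dots+a_k(x)$. Let $r=\max_i(\deg a_i)/i$, which is positive because $P$ involves $x$. Since $\Psi(w)/\e(w)\to1$, we have the coefficientwise limit
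\[
\e(-krw)\,P\big(\Psi(w),\e(rw)t\big)\longrightarrow P_0(t)=t^k+c_1t^{k-1}+\dots+c_k,
\]
where $c_i$ is the leading coefficient of $a_i$ if $\deg a_i=ir$, and $c_i=0$ otherwise. The polynomial $P_0\in\Z[t]$ is monic and different from $t^k$. Its roots $t_1,\dots,t_k$ therefore satisfy $\rho:=\max_j|t_j|\geq1$.

The discriminant of $P$ in $y$ is nonzero and half-planes are simply connected, so the roots of $P(\Psi(w),\cdot)$ are given by holomorphic functions $Y_1(w),\dots,Y_k(w)$. We number them so that $\e(-rw)Y_j(w)\to t_j$. By (F3),
\begin{equation}\label{eq:limit}
g(Y_j(w))-r\,g(\Psi(w))\longrightarrow\log|t_j|.
\end{equation}
This also holds when $t_j=0$, with limit $-\infty$, because $r>0$ and $g(z)\leq\log\max(1,|z|)+O(1)$.

Now consider
\[
v(x)=\max_jg(y_j(x))-r\,g(x).
\]
This function is continuous on $\C$ because $P$ is monic in $y$. It vanishes on $\J_f$ by Lemma \ref{lem:jensen}, and by \eqref{eq:limit} it extends continuously to $\infty$ with $v(\infty)=\log\rho\geq0$. It is subharmonic on $\Omega$ away from $\infty$ and the zeros of the discriminant, since there the $y_j$ are locally holomorphic. These finitely many points are removable singularities, as $v$ is continuous \cite[Theorem 3.6.1]{Ransford}. The maximum principle now gives $v=0$ throughout $\Omega$. In particular $\rho=1$, and by Kronecker's lemma every nonzero $t_j$ is a root of unity.

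For each $j$ with $t_j\neq0$, the function $h_j(w)=\e(-rw)\varphi(Y_j(w))$ is holomorphic and tends to $t_j$, and $\log|h_j|$ is the left side of \eqref{eq:limit}. For the other indices, that left side is negative once $\im w$ is large. So the identity $v=0$ says that $\max_{t_j\neq0}|h_j|=1$ on a half-plane. Some $h_j$ therefore attains its maximum modulus, and is the constant $t_j$. Writing $t_j=\e(\theta)$ with $\theta\in\Q$, we conclude that $Y_j(w)=\Psi(rw+\theta)$.
\end{proof}

\section{Algebraic relations for the B\"ottcher coordinate}\label{sec:relations}

We now study relations of the kind just found. In this section $f\in\C[z]$ is any non-exceptional polynomial of degree $d\geq2$, and $\Psi$ is built from any B\"ottcher coordinate of $f$. We work in the field of meromorphic functions on half-planes $\im w>T$, where two functions are identified if they agree for large $\im w$.

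Let $G$ be the set of maps $\gamma(w)=rw+\theta$, with $r,\theta\in\Q$ and $r>0$, such that $\Psi\circ\gamma$ and $\Psi$ are algebraically dependent over $\C$. Algebraic dependence is an equivalence relation on nonconstant functions, and it is preserved by substituting $\gamma(w)$ for $w$. Hence $G$ is a group under composition. It contains $w\mapsto dw$ by \eqref{eq:Psi}.

\begin{prop}\label{prop:relations}
If $\gamma(w)=rw+\theta$ belongs to $G$, then $r\in\Z[1/d]$, and $f^n(\Psi\circ\gamma)\in\C(\Psi)$ for all large $n$.
\end{prop}

\begin{proof}
Write $x=\Psi$, and let $\tau$ be the field automorphism given by $(\tau h)(w)=h(dw)$, so that $\tau x=f(x)$.

\emph{Step 1: an invariant field.} For $n,i\geq0$, let $y_{n,i}(w)=\Psi(d^nrw+d^i\theta)$. This function is algebraic over $\C(x)$, because $w\mapsto d^i\gamma(d^{n-i}w)$ lies in $G$. For fixed $n$, it depends only on $d^i\theta$ modulo $1$, which is eventually periodic in $i$. Thus
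\[
E_n=\C\big(x,\ y_{n,i}:i\geq n\big)
\]
is a finite extension of $\C(x)$. Since $f(y_{n,i})=y_{n+1,i+1}$, the fields $E_n$ decrease, so they are all equal to one field $E$ for large $n$. For large $n$ the set $\{d^i\theta\bmod1:i\geq n\}$ is also independent of $n$. Since $\tau y_{n,i}=y_{n+1,i}$, it follows that $E$ is the compositum
\begin{equation}\label{eq:E}
E=\C(x)\cdot\tau(E).
\end{equation}

\emph{Step 2: its branch points.} Write $E=\C(x,z)$, and let $Q(x,Z)\in\C(x)[Z]$ be the minimal polynomial of $z$, of degree $N$. By \eqref{eq:E} we also have $E=\C(x,\tau z)$. The element $\tau z$ is a root of $Q(f(x),Z)$, which has degree $N$ and so is its minimal polynomial.

Let $S\subset\C$ be the finite set of points over which $E/\C(x)$ ramifies. For any primitive element of $E$, we have $\alpha\notin S$ if and only if its minimal polynomial splits over $\C((x-\alpha))$. If $f'(\alpha)\neq0$, then substituting $f(x)$ for $x$ is an isomorphism $\C((x-f(\alpha)))\to\C((x-\alpha))$, and it takes $Q(x,Z)$ to $Q(f(x),Z)$. For such $\alpha$, therefore, $f(\alpha)\in S$ implies $\alpha\in S$. By Lemma \ref{lem:count}(2), $S\subseteq\{c\}$ for some $c\in\C$. Up to isomorphism, the only connected covering of $\C\setminus\{c\}$ of degree $N$ is $u\mapsto u^N+c$. Hence
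\[
E=\C(u),\qquad u^N=x-c.
\]

\emph{Step 3: its degree.} We have $\tau u\in\C(u)$ and $(\tau u)^N=f(u^N+c)-c$. By Lemma \ref{lem:count}(1), the polynomial $f-c$ has a root $\alpha\neq c$. The map $u\mapsto u^N+c$ is unramified over $\alpha$, so $N$ divides the multiplicity of this root. In particular, $N\leq d$.

\emph{Step 4: the denominator of $r$.} The function $\e(-w)(\Psi(w)-c)$ has period $1$ and a nonzero limit, so its $N$-th roots have period $1$ as well. Thus $u(w+1)=\e(1/N)u(w)$. It follows that every element of $E$ has period $N$, and that the elements of period $1$ lie in $\C(u^N)=\C(x)$.

For large $n$, the field $E$ contains
\[
f^n(\Psi\circ\gamma)=y_{n,n}=\Psi(d^nrw+d^n\theta).
\]
This function has period $N$, so $Nd^nr\in\Z$, and hence $d!\,r\in\Z[1/d]$. We have proved this for every element of $G$. Applying it to the iterates of $\gamma$ gives $d!\,r^j\in\Z[1/d]$ for all $j\geq1$, which forces $r\in\Z[1/d]$. For large $n$ we now have $d^nr\in\Z$, so $y_{n,n}$ has period $1$ and lies in $\C(x)$.
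\end{proof}

\section{The polynomials $L$ and $\tilde f$}\label{sec:commuting}

We return to $f$ as in Theorem \ref{thm:main}. Let $H$ be the set of nonconstant complex polynomials that commute with an iterate of $f$. It is closed under composition, and its linear elements form a group. Its structure is known from the work of Julia and Ritt (see \cite{Ritt,Pakovich-poly}). In this section we derive what we need from Proposition \ref{prop:relations}.

Suppose that $A\in H$ commutes with $f^n$. The identities $f^{nj}(A(z))=A(f^{nj}(z))$ show that
\begin{equation}\label{eq:K}
A^{-1}(\K_f)=\K_f.
\end{equation}
If $A$ is nonlinear, this gives $\K_f\subseteq\K_A$, and exchanging the roles of $A$ and $f^n$ gives equality. By (F4), no nonlinear element of $H$ is exceptional.

\begin{lem}\label{lem:type}
A polynomial $A$ of degree $k\geq1$ lies in $H$ if and only if $A(\Psi(w))=\Psi(kw+\theta_A)$ for some $\theta_A\in\Q$ with denominator prime to $d$. Its leading coefficient is then $\e(\theta_A)$.
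\end{lem}

\begin{proof}
If the identity holds, choose $n\geq1$ with $d^n\theta_A\equiv\theta_A\pmod1$. Then $A\circ f^n$ and $f^n\circ A$ agree at $\Psi(w)$ by \eqref{eq:Psi}, so they are equal.

Conversely, suppose that $A$ commutes with $f^n$, and put $q=d^n$. The function $h(w)=\e(-kw)\varphi(A(\Psi(w)))$ tends to the leading coefficient $c$ of $A$, and it satisfies $h(qw)=h(w)^q$. Hence $c^{q-1}=1$, so $c=\e(\theta_A)$ with $(q-1)\theta_A\in\Z$. Moreover $h(w)^{q^j}=h(q^jw)\to c$ as $j\to\infty$, so $|h|=1$ everywhere. Thus $h$ is the constant $c$, which is the desired identity.
\end{proof}

\begin{prop}\label{prop:H}
Let $\tilde f$ be a nonlinear element of $H$ of minimal degree. Then every element of $H$ has the form $L\circ\tilde f^n$, with $L\in H$ linear and $n\geq0$.
\end{prop}

\begin{proof}
We make two observations about elements $A,B\in H$, of degrees $k$ and $l$.

(a) \emph{If $l\mid k$, then $A=R\circ B$ for some $R\in H$.} Put $j=k/l$. The function $R(z)=\varphi^{-1}\big(\e(\theta_A-j\theta_B)\varphi(z)^j\big)$ is meromorphic near $\infty$, and $R\circ B=A$ by Lemma \ref{lem:type}. Let $R_0$ be the polynomial part of its Laurent series. The polynomial $A-R_0\circ B$ tends to $0$ at $\infty$, so it is zero. Thus $R=R_0$, and $R\in H$ by Lemma \ref{lem:type}.

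(b) \emph{If $l\geq2$, then every prime dividing $k$ divides $l$.} Put $\eta=\theta_B/(l-1)$. Then $\e(\eta)\varphi$ is a B\"ottcher coordinate of the non-exceptional polynomial $B$, with associated function $\Psi_B(w)=\Psi(w-\eta)$. We have $A(\Psi_B(w))=\Psi_B(kw+\theta')$, where $\theta'=\theta_A-(k-1)\eta\in\Q$. So the group $G$ attached to $\Psi_B$ contains $w\mapsto kw+\theta'$, and hence its inverse. Proposition \ref{prop:relations}, applied to $B$, gives $1/k\in\Z[1/l]$.

Let $D=\deg\tilde f$. By (a) and induction on the degree, it suffices to show that $D$ divides the degree $k$ of any nonlinear $A\in H$. Choose a prime $p\mid D$ that minimizes $\ord_p(k)/\ord_p(D)$, and put $s=\ord_p(k)$ and $t=\ord_p(D)$. Then $k^t/D^s$ is an integer prime to $p$. By (a), applied to the iterates $A^t$ and $\tilde f^s$, it is the degree of an element of $H$. Since $p\mid D$, that element is linear by (b). So $k^t=D^s$. As $k\geq D$, we have $s\geq t$, and therefore $D\mid k$.
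\end{proof}

\section{Proof of the two-variable dynamical Kronecker's lemma}\label{sec:proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:branch}, we have $P(\Psi,Y)=0$ for a function $Y(w)=\Psi(rw+\theta)$ with $r,\theta\in\Q$ and $r>0$. By Proposition \ref{prop:relations}, for large $s$ there is a rational function $A$ with
\[
A(\Psi(w))=f^s(Y(w))=\Psi(d^srw+d^s\theta).
\]
Proposition \ref{prop:monic} shows that $Y$ is integral over $\C[\Psi]$. Hence $A$ is a polynomial, and its growth shows that its degree is $d^sr$. We take $s$ so large that the denominator of $d^s\theta$ is prime to $d$. Then $A\in H$ by Lemma \ref{lem:type}.

By Proposition \ref{prop:H}, we can write $A=L_1\circ\tilde f^n$ and $f^s=L_2\circ\tilde f^m$ with $L_1,L_2\in H$ linear. With $L=L_1^{-1}\circ L_2$, the polynomial
\[
F(x,y)=\tilde f^n(x)-L(\tilde f^m(y))
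\]
vanishes at $(\Psi,Y)$. So $P$ and $F$ have infinitely many common zeros, and they share an irreducible factor $Q\in\C[x,y]$. Since $P$ is irreducible over $\Q$, it is a constant times a product of conjugates of $Q$ under automorphisms of $\C$. Each of these divides the corresponding conjugate of $F$. That conjugate again has the form \eqref{eq:special}, because automorphisms of $\C$ fix $f$ and preserve composition and degrees. This proves (1).

(2) Let $F$ have the form \eqref{eq:special}. Its leading coefficient in $y$ is a root of unity by Lemma \ref{lem:type}. If $x\in\K_f$ and $F(x,y)=0$, then $y\in\K_f$ by \eqref{eq:K}. Hence \eqref{eq:jensen} gives $\m_f(F)=0$. We finish as in \cite{CLMMM}. If a product of such polynomials equals $PP_1$ with $P,P_1\in\Z[x,y]$, then $\m_f(P)+\m_f(P_1)=0$. Both terms are nonnegative by Lemma \ref{lem:jensen}, so $\m_f(P)=0$.
\end{proof}

\end{document}
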